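# Spectral Ricci bounds, Buser's inequality and isoperimetric inequalities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Under a lower Ricci bound, isoperimetric inequalities can be recovered from their $L^2$ counterparts, by theorems of Buser, Varopoulos and Carron. We prove that a lower bound on the operator $-\gamma\Delta+\mathrm{Ric}$ is enough when $\gamma<\frac n{n-1}$. If the bound holds for the negative part of the Ricci curvature alone, the range extends to $\gamma<\frac{n-1}{n-2}$. Both thresholds are optimal for Buser's inequality. When these operators are non-negative, the Euclidean isoperimetric inequality is equivalent to the $L^2$ Sobolev inequality, and in the second case the comparison of the best constants is sharp in the limit $\gamma\to0$. The usual gradient estimates for the heat semigroup fail in this setting. We replace them with a trace inequality for sets which almost minimize perimeter.

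## 1. Introduction

Let $(M^n,g)$ be a complete connected Riemannian manifold without boundary. We write $|E|$ and $P(E)$ for the volume and the perimeter of a set. For $n\ge3$ and $2^*=\frac{2n}{n-2}$, the Euclidean isoperimetric and Sobolev inequalities on $M$ are measured by
$$
\mathcal I=\frac1{I_n}\inf_E\frac{P(E)}{|E|^{\frac{n-1}n}},\qquad 
\mathcal S=\frac1{S_n}\inf_{\phi\in C_c^\infty(M)}\frac{\|\nabla\phi\|_2}{\|\phi\|_{2^*}}.
$$
Here $E$ ranges over the compact smooth domains, and $I_n,S_n$ are the values of the two infima in $\mathbb R^n$. Symmetrization gives $\mathcal I\le\mathcal S$ on every manifold. There is no general converse, even under bounded geometry [CL].

If $\mathrm{Ric}\ge0$, the work of N. Varopoulos [Va] and G. Carron [Ca1] shows that $\mathcal S>0$ implies $\mathcal I>0$; see also [CS]. In fact, by S. Brendle [Br] and Z. Balogh and A. Kristály [BK], both constants then equal the $n$-th root of the asymptotic volume ratio.

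### 1.1. Isoperimetric inequalities beyond the Kato condition

Let $\rho(x)$ be the lowest eigenvalue of the Ricci tensor at $x$, and let $\mathrm{Ric}_-=\max\{-\rho,0\}$. D. Impera, M. Rimoldi and G. Veronelli [IRV] proved that $\mathcal I>0$ on manifolds with Euclidean volume growth whose elliptic Kato constant
$$
k_\infty=\sup_x\int_MG(x,y)\,\mathrm{Ric}_-(y)\,d\mathrm{vol}(y)
$$
is less than $\frac1{n-2}$, where $G$ is the Green kernel. Their constant is sharp as $k_\infty\to0$. Following [CMT], they use a *bounded* positive solution of $\Delta u+(n-2)\mathrm{Ric}_-u=0$ to deform $M$ conformally into a weighted manifold of non-negative curvature.

We ask what remains if only the positivity of the Schrödinger operator is retained. For $\gamma\ge0$, consider the following conditions, required for all $\phi\in C_c^\infty(M)$:
$$
\gamma\int|\nabla\phi|^2+\int\rho\,\phi^2\ge-K\int\phi^2,\tag{$\mathbf S_{\gamma,K}$}
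$$
$$
\int\mathrm{Ric}_-\,\phi^2\le\gamma\int|\nabla\phi|^2+K\int\phi^2.\tag{$\mathbf N_{\gamma,K}$}
$$
The second implies the first, and $k_\infty\le\gamma$ implies $(\mathbf N_{\gamma,0})$, [SV]. Both are much weaker than a Kato bound. For instance, the smoothed cone over a round sphere of radius slightly larger than $1$ has $k_\infty=\infty$, but satisfies $(\mathbf N_{\gamma,0})$ with small $\gamma$ by Hardy's inequality. These conditions also arise from stable minimal hypersurfaces, and have been studied in [Ca2, CR, CMR, AX1, Ca3].

We work under either of the following assumptions, with $K\ge0$:

- **(a)** $n\ge2$, and $(\mathbf S_{\gamma,K})$ holds with $\gamma<\frac n{n-1}$;
- **(b)** $n\ge3$, and $(\mathbf N_{\gamma,K})$ holds with $\gamma<\frac{n-1}{n-2}$.

**Theorem 1.1.** *Let $n\ge3$, and assume (a) or (b) with $K=0$. There is $c(n,\gamma)>0$ such that*
$$
c(n,\gamma)\,\mathcal S\le\mathcal I\le\mathcal S.\tag{1.1}
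$$
*In particular, the Euclidean isoperimetric inequality holds on $M$ if and only if $M$ is non-parabolic and*
$$
\sup_{x\in M,\ s>0}\ s^{\frac n{n-2}}\,\big|\{G(x,\cdot)>s\}\big|<\infty.\tag{1.2}
$$
*Moreover, in case (b) one can take $c(n,\gamma)\to1$ as $\gamma\to0$.*

Thus the Varopoulos–Carron criterion holds under a spectral hypothesis, and the sharp identity $\mathcal I=\mathcal S$ is stable under small spectral perturbations of $\mathrm{Ric}\ge0$. Condition (1.2) cannot be replaced by the volume growth assumption of [IRV], however small $\gamma>0$ is; see Example 4.3.

### 1.2. About the range of $\gamma$

Let $M$ be closed, with first non-zero eigenvalue $\lambda_1$ and Cheeger constant $\mathsf h=\inf\{P(E)/|E|:0<|E|\le|M|/2\}$. Cheeger's inequality $\mathsf h^2\le4\lambda_1$ always holds. P. Buser [Bu] proved a reverse inequality under a lower Ricci bound, and M. Ledoux [Le] gave a semigroup proof of it. Carron and C. Rose [CR] extended that proof to manifolds whose parabolic Kato constant is at most $\frac1{16n}$.

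**Theorem 1.2.** *Let $M$ be closed and satisfy (a) or (b). Then*
$$
\lambda_1\le C(n,\gamma)\big(\mathsf h^2+\sqrt K\,\mathsf h\big).\tag{1.3}
$$
*If $(\mathbf S_{\gamma,-\lambda})$ holds with $\lambda>0$ and $\gamma<\frac n{n-1}$, then*
$$
\mathsf h\ge c(n,\gamma)\sqrt\lambda.\tag{1.4}
$$

Neither range can be enlarged, not even to its endpoint.

**Theorem 1.3.**

1. *Let $n\ge2$ and $\gamma=\frac n{n-1}$. There is a sequence of metrics on $\mathbb S^n$ satisfying $(\mathbf S_{\gamma,-1/(n-1)})$, along which $\mathsf h\to0$, $\lambda_1\to0$ and $\lambda_1/\mathsf h^2\to\infty$.*
2. *Let $n\ge3$ and $\gamma=\frac{n-1}{n-2}$. There is a sequence of metrics on $\mathbb S^n$ satisfying $(\mathbf N_{\gamma,K})$ with a fixed $K$, along which $\lambda_1/(\mathsf h^2+\sqrt K\,\mathsf h)\to\infty$.*

G. Antonelli and K. Xu showed that $\frac{n-1}{n-2}$ is the threshold for the spectral Bishop–Gromov theorem and for connected sums, [AX1, AX2]. So, under $(\mathbf S_{\gamma,K})$, isoperimetric control is lost strictly earlier than volume control. For closed surfaces, the value $\frac n{n-1}=2$ was found by Xu [Xu] to be the threshold for the estimate $\mathsf h\ge c/\mathrm{diam}$. His argument uses the Gauss–Bonnet theorem. We know of no earlier reverse Cheeger inequality under a spectral Ricci bound in higher dimension. We do not know whether the two thresholds are also optimal for (1.1).

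### 1.3. A key step: the pseudo-Poincaré inequality without gradient estimates

For $f\in L^2(M)$ and $t>0$, set
$$
Q_t(f)=\min_{v\in H^1(M)}\big\{\|f-v\|_2^2+t\|\nabla v\|_2^2\big\}.
$$
Theorems 1.1 and 1.2 rest on the following result, which involves no assumption on volumes.

**Theorem 1.4.** *Assume (a) or (b). There is $C_0=C_0(n,\gamma)$ such that, for every $t>0$ with $Kt\le1$ and every set $E$ of finite volume and perimeter,*
$$
Q_t(1_E)\le C_0\sqrt t\,P(E).\tag{1.5}
$$
*Consequently, for the same values of $t$,*
$$
\|\phi-e^{t\Delta}\phi\|_1\le4C_0\sqrt t\,\|\nabla\phi\|_1,\qquad\forall\,\phi\in C_c^\infty(M).\tag{1.6}
$$
*If $\gamma<1$, then $C_0$ can be taken independent of $n$.*

In [Le, CR], inequality (1.6) is obtained by duality from $\|\nabla e^{t\Delta}\|_{L^\infty\to L^\infty}\le Ct^{-1/2}$. That estimate is unavailable here. The smoothed cone mentioned above carries non-constant harmonic functions of sublinear growth, and so violates it for large $t$.

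Our observation is that the gradient only needs to be estimated on one hypersurface, which we may choose. We replace $E$ by a nearby set minimizing a penalized perimeter, as in the total variation models of [CE]. Its boundary satisfies a trace inequality of Meyers–Ziemer type [MZ]. This converts an *integral* Hessian estimate into the required gradient bound.

**Remark 1.5.** Consider a complete two-sided stable minimal hypersurface $M^n$ in a manifold with $\mathrm{Sect}\ge-k$, $k\ge0$. The Gauss equation gives $\mathrm{Ric}_-\le\frac{n-1}n|\mathrm{II}|^2+(n-1)k$, so stability gives $(\mathbf N_{(n-1)/n,\,2(n-1)k})$. Hence (1.6) holds on $M$ in every dimension, and so does (1.3) if $M$ is closed.

### 1.4. Structure of the paper

Section 2 contains the proof of Theorem 1.4. In Section 3 we deduce Theorem 1.2, and Theorem 1.1 except for its last assertion. The examples are constructed in Section 4. The behaviour of the constant as $\gamma\to0$ needs a further argument, which is postponed to Section 5.

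**Convention.** Unless otherwise stated, $C$ denotes a constant depending only on $n$ and $\gamma$, which may change from line to line. We write $\|\cdot\|$ for the $L^2$ norm, $\omega_n$ for the volume of the Euclidean unit ball, and $\mu_F$ for the perimeter measure of a set $F$. For sets of finite perimeter we refer to [Ma].

## 2. Proof of Theorem 1.4

The resolvent $R_t=(1-t\Delta)^{-1}$ preserves positivity and is a contraction of every $L^p$. By completeness, $C_c^\infty(M)$ is dense in $H^1(M)$, and it is dense in the domain of $\Delta$ for the graph norm. The minimum defining $Q_t(f)$ is attained at $v=R_tf$. If $\sigma_f$ is the spectral measure of $f$ for $-\Delta$, then
$$
Q_t(f)=t^2\|\Delta v\|^2+t\|\nabla v\|^2=-t\int f\,\Delta v=\int_0^\infty\frac{t\lambda}{1+t\lambda}\,d\sigma_f(\lambda).\tag{2.1}
$$
In particular $Q_t^{1/2}$ is a seminorm, and $Q_t(f)\le\|f\|^2$.

If $|F|<\infty$, then $0\le R_t1_F\le1$ and $\int R_t1_F\le|F|$. Hence
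$$
\|1_F-R_t1_F\|_1\le2\int_F(1-R_t1_F)=2Q_t(1_F).\tag{2.2}
$$
The same argument, together with $1-e^{-x}\le\frac{2x}{1+x}$, gives $\|1_F-e^{t\Delta}1_F\|_1\le4Q_t(1_F)$. So (1.6) follows from (1.5), by applying it to the superlevel sets of $\phi_\pm$ and using the coarea formula.

We start with a lemma valid on every complete manifold.

**Lemma 2.1.** *Let $E$ have finite volume and perimeter, and let $\Lambda>0$. There is $F\subset E$ such that*
$$
P(F)+\Lambda|E\setminus F|\le P(E)\tag{2.3}
$$
*and, for every compactly supported Lipschitz function $\phi\ge0$,*
$$
\int\phi\,d\mu_F\le\int_F\big(|\nabla\phi|+\Lambda\phi\big).\tag{2.4}
$$
*In particular, every locally Lipschitz $\psi\in H^1(M)$ satisfies*
$$
\int\psi^2\,d\mu_F\le2\|\psi\|\,\|\nabla\psi\|+\Lambda\|\psi\|^2.\tag{2.5}
$$

*Proof.* Let $F$ minimize $J(F)=P(F)-\Lambda|F|$ among the subsets of $E$. A minimizer exists by local $BV$ compactness, lower semicontinuity of the perimeter and dominated convergence. The inequality $J(F)\le J(E)$ is (2.3).

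To prove (2.4) we may assume $\phi\le1$. Put $f=(1-\phi)1_F$. The sets $\{f>s\}$, $s>0$, are contained in $E$, so the coarea formula gives
$$
|Df|(M)-\Lambda\int f=\int_0^1J(\{f>s\})\,ds\ge J(F).
$$
By the product rule, $|Df|(M)\le P(F)-\int\phi\,d\mu_F+\int_F|\nabla\phi|$. Combining the two inequalities gives (2.4).

For (2.5), take $\phi=\zeta_j^2\psi^2$, where $\zeta_j\uparrow1$ are cut-off functions with $|\nabla\zeta_j|\le1/j$. ∎

Fix $E$ and $t$ as in the theorem, and let $F$ be given by the lemma with $\Lambda=t^{-1/2}$. By (2.3), $P(F)\le P(E)$ and
$$
Q_t(1_E)\le2Q_t(1_F)+2|E\setminus F|\le2Q_t(1_F)+2\sqrt t\,P(E).\tag{2.6}
$$
It is therefore enough to prove (1.5) for $F$. We may assume $P(F)>0$, since otherwise $1_F$ is constant and $Q_t(1_F)=0$.

We will use the refined Kato inequality in the following form. If $v\in C^2$ and $w=|\nabla v|$, then almost everywhere
$$
|\nabla^2v|^2\ge\frac n{n-1}|\nabla w|^2-\frac2{n-1}|\Delta v|\,|\nabla w|+\frac{(\Delta v)^2}{n-1}.\tag{2.7}
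$$
Indeed, $\nabla^2v=0$ almost everywhere on $\{w=0\}$. At a point where $w>0$, choose an orthonormal frame with $e_1=\nabla v/w$. Then $|\nabla w|^2=\sum_jv_{1j}^2$, and (2.7) follows from
$$
|\nabla^2v|^2\ge v_{11}^2+2\sum_{j>1}v_{1j}^2+\frac{(\Delta v-v_{11})^2}{n-1}.
$$

### 2.1. The case (a)

**Lemma 2.2.** *Assume $(\mathbf S_{\gamma,K})$ with $K\in\mathbb R$, and put $\delta=\frac n{n-1}-\gamma$. For $v\in C_c^\infty(M)$ and $w=|\nabla v|$,*
$$
\delta\|\nabla w\|^2\le\frac2{n-1}\|\Delta v\|\,\|\nabla w\|+\frac{n-2}{n-1}\|\Delta v\|^2+K\|\nabla v\|^2.\tag{2.8}
$$

*Proof.* The integrated Bochner formula, and $(\mathbf S_{\gamma,K})$ applied to the Lipschitz function $w$, give
$$
\|\Delta v\|^2\ge\|\nabla^2v\|^2+\int\rho\,w^2\ge\|\nabla^2v\|^2-\gamma\|\nabla w\|^2-K\|w\|^2.
$$
Now use (2.7) and the Cauchy–Schwarz inequality. ∎

Under (a) we have $\delta>0$, and (2.8) yields
$$
\big\|\nabla|\nabla v|\big\|\le A\big(\|\Delta v\|+\sqrt K\,\|\nabla v\|\big),\qquad A=\frac2{(n-1)\delta}+\frac1{\sqrt\delta}.\tag{2.9}
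$$
For $v\in C_c^\infty(M)$, the divergence theorem, (2.5), (2.9) and $K\le1/t$ give
$$
\Big(\int_F\Delta v\Big)^2\le P(F)\int|\nabla v|^2d\mu_F\le P(F)\Big(2A\|\nabla v\|\,\|\Delta v\|+\frac{2A+1}{\sqrt t}\|\nabla v\|^2\Big).
$$
The first and last terms are continuous in the graph norm of $\Delta$. So the inequality between them holds for $v=R_t1_F$.

Write $Q=Q_t(1_F)$. By (2.1), for this $v$ we have
$$
-\int_F\Delta v=\frac Qt,\qquad\|\nabla v\|^2\le\frac Qt,\qquad2\|\nabla v\|\,\|\Delta v\|\le\frac Q{t^{3/2}}.
$$
Therefore $Q\le(3A+1)\sqrt t\,P(F)$. By (2.6), this proves (1.5) with $C_0=6A+4$.

If $\gamma<1$, then $A\le2+(1-\gamma)^{-1/2}$. As (b) with $\gamma<1$ implies (a), the last assertion of the theorem follows too.

**Remark 2.3.** Curvature entered only through (2.9). Thus (1.5), and with it Buser's inequality, is a consequence of an $L^2$ Calderón–Zygmund inequality of this form; see [GP] for such inequalities.

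### 2.2. The case (b)

Here we work with a power of the gradient smaller than $1$. Fix $m$ with $\frac{n-2}{n-1}<m<1$ and $m\gamma<1$. Put $q=2m\in(1,2)$ and $p=\frac q{q-1}$. Write $Q(s)=Q_s(1_F)$, which is positive and tends to $0$ as $s\to0$.

**Proposition 2.4.** *For $0<s\le t$,*
$$
Q'(s)\le C\,s^{-1+\frac1{2p}}\,P(F)^{\frac1p}\,Q(s)^{\frac1q}.
$$

Integrating the resulting bound on $(Q^{1/p})'$ over $(0,t)$ gives $Q(t)\le C\sqrt t\,P(F)$. So the proposition completes the proof of Theorem 1.4.

*Proof.* The statement is scale invariant, so we may assume $s=1$, $K\le1$ and $\Lambda\le1$. Write $Q=Q(1)$, and set
$$
f=R_11_F,\qquad v=R_1f,\qquad w=|\nabla v|.
$$
Elliptic regularity and the strong maximum principle give $f\in C^1$, $v\in C^3$ and $0<f,v<1$. By (2.1) and the divergence theorem, applied with the cut-off functions $\zeta_j$,
$$
Q'(1)=-\int_F\Delta v\le\int w\,d\mu_F\le P(F)^{\frac1p}\Big(\int w^q\,d\mu_F\Big)^{\frac1q}.
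$$
It remains to prove that
$$
\int w^q\,d\mu_F\le CQ.\tag{2.10}
$$

*Step 1: first order estimates.* We have $\Delta f=f-1_F$ and $\Delta v=v-f=R_1(f-1_F)$. By (2.2),
$$
\|\Delta f\|_1\le2Q,\qquad\|\Delta v\|_1\le2Q,\qquad\|1_F-f\|_1+\|1_F-v\|_1\le6Q.
$$
Let $\tau(x)=\min\{x,1-x\}$. For $\psi\in\{f,v\}$, integrate $-\Delta\psi$ against $\int_0^\psi(\tau(x)+\varepsilon)^{q-2}dx$. This function belongs to $H^1$ and is bounded by $\frac2{q-1}$. Letting $\varepsilon\to0$, we get
$$
\int\tau(\psi)^{q-2}|\nabla\psi|^2\le CQ.\tag{2.11}
$$

Define $\theta=f(1-v)+v(1-f)$. Then
$$
\max\{|\Delta v|,\tau(f),\tau(v)\}\le\theta\le|1_F-f|+|1_F-v|,\qquad0<\theta\le1,\qquad|\nabla\theta|\le|\nabla f|+|\nabla v|.
$$
Set
$$
y=w^m,\qquad b=\theta^m,\qquad d=\tau(f)^{m-1}|\nabla f|.
$$
We have $b^2\le\theta$, $|\nabla b|\le d+\tau(v)^{m-1}w$ and $y^2\le\tau(v)^q+\tau(v)^{q-2}w^2$. So (2.11) gives
$$
\|y\|^2+\|b\|^2+\|\nabla b\|^2+\|d\|^2\le CQ.\tag{2.12}
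$$

*Step 2: Bochner's formula where $w>\theta$.* On $\{w>0\}$, Bochner's formula and (2.7) give
$$
\Delta y\ge m\,w^{m-2}\Big[\Big(m-\frac{n-2}{n-1}\Big)|\nabla w|^2-\frac2{n-1}|\Delta v|\,|\nabla w|-\mathrm{Ric}_-w^2-w|\nabla\Delta v|\Big].
$$
Since $m>\frac{n-2}{n-1}$, the sum of the first two terms in the bracket is at least $-C(\Delta v)^2$. Where $w>\theta$ we have $|\Delta v|\le w$ and
$$
w^{m-1}|\nabla\Delta v|\le w^{m-1}(w+|\nabla f|)\le y+d.
$$
Hence
$$
-\Delta y\le m\,\mathrm{Ric}_-\,y+Cy+d\qquad\text{on }\{y>b\}.\tag{2.13}
$$

*Step 3: the energy estimate.* The function $z=(y-b)_+$ is locally Lipschitz and is supported in $\{w>0\}$. Let $\zeta=\zeta_j$ and $X=\|\nabla(\zeta z)\|$. We multiply (2.13) by $\zeta^2z$ and integrate by parts, noting that $y=z+b$ wherever $z>0$. By (2.12),
$$
\int\langle\nabla y,\nabla(\zeta^2z)\rangle=X^2-\|z\nabla\zeta\|^2+\int\langle\nabla b,\nabla(\zeta^2z)\rangle\ge X^2-C\sqrt Q\,X-CQ.
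$$
By the Cauchy–Schwarz inequality, and $(\mathbf N_{\gamma,1})$ applied to $\zeta z$ and $\zeta b$,
$$
\int\mathrm{Ric}_-\,y\,\zeta^2z=\int\mathrm{Ric}_-(\zeta z)^2+\int\mathrm{Ric}_-(\zeta b)(\zeta z)\le\gamma X^2+C\sqrt Q\,X+CQ.
$$
Finally, $\int(Cy+d)\zeta^2z\le CQ$. Altogether,
$$
(1-m\gamma)X^2\le C\sqrt Q\,X+CQ.
$$
Letting $j\to\infty$ gives $\|\nabla z\|^2\le CQ$. Thus $\|z+b\|_{H^1}^2\le CQ$. Since $w^q\le(z+b)^2$, inequality (2.5) yields (2.10). ∎

## 3. Faber–Krahn inequalities and the proofs of Theorems 1.1 and 1.2

Define the Faber–Krahn profile of $M$ by
$$
\mathrm{FK}(s)=\inf\Big\{\frac{\|\nabla\phi\|^2}{\|\phi\|^2}\ :\ 0\ne\phi\in H^1(M),\ |\{\phi\ne0\}|\le s\Big\}.
$$
The next result reverses Cheeger's inequality at every volume. It applies whatever the volume growth of $M$.

**Proposition 3.1.** *Assume (a) or (b) with $K=0$. Every set $E$ of finite positive volume and perimeter satisfies*
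$$
P(E)\ge\frac{|E|}{23\,C_0}\sqrt{\mathrm{FK}(2|E|)}.
$$

*Proof.* Choose $t$ so that $C_0\sqrt t\,P(E)=|E|/32$, and let $v=R_t1_E$. By (1.5),
$$
\|1_E-v\|^2+t\|\nabla v\|^2\le\frac{|E|}{32}.
$$
The function $\phi=(v-\frac12)_+$ then satisfies
$$
|\{\phi\neq0\}|\le|E|+4\|1_E-v\|^2\le2|E|,\qquad\|\phi\|\ge\tfrac12|E|^{\frac12}-\|1_E-v\|\ge\tfrac14|E|^{\frac12}.
$$
Hence $\mathrm{FK}(2|E|)\le\frac1{2t}=512\,C_0^2\,P(E)^2/|E|^2$. ∎

*Proof of Theorem 1.1, except for the last assertion.* We may assume $\mathcal S>0$, so that $M$ is non-compact. Hölder's inequality gives $\mathrm{FK}(s)\ge S_n^2\,\mathcal S^2s^{-2/n}$, and Proposition 3.1 yields (1.1).

By a theorem of Carron [Ca1] (see also [He, Chapter 8]), a complete manifold of dimension $n\ge3$ has $\mathcal S>0$ if and only if it is non-parabolic and satisfies (1.2). This gives the second assertion. ∎

*Proof of Theorem 1.2.* Let $t=1/\max\{\lambda_1,K\}$ and $0<|E|\le|M|/2$. By (2.1) and (1.5),
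$$
\frac{t\lambda_1}4|E|\le\frac{t\lambda_1}{1+t\lambda_1}\,|E|\Big(1-\frac{|E|}{|M|}\Big)\le Q_t(1_E)\le C_0\sqrt t\,P(E).
$$
So $\lambda_1\le4C_0\,\mathsf h\sqrt{\max\{\lambda_1,K\}}$, which implies (1.3).

For (1.4), apply (2.8) with $K=-\lambda$ to a first eigenfunction, and minimize over the value of $\|\nabla w\|$. This gives
$$
\lambda\le\Big(\frac{n-2}{n-1}+\frac1{(n-1)^2\delta}\Big)\lambda_1=\frac{n-1-(n-2)\gamma}{n-(n-1)\gamma}\,\lambda_1.
$$
Now use (1.3) with $K=0$. ∎

## 4. Examples and the proof of Theorem 1.3

All our examples are warped products $dr^2+a(r)^2g_{\mathbb S^{n-1}}$. The radial and tangential Ricci eigenvalues are
$$
-(n-1)\frac{a''}a\qquad\text{and}\qquad-\frac{a''}a+(n-2)\frac{1-a'^2}{a^2}.
$$
We use the following standard identity, for a smooth function $u>0$ on a compact domain $D$:
$$
\int_D\Big(|\nabla\phi|^2+\frac{\Delta u}u\phi^2\Big)=\int_Du^2\Big|\nabla\frac\phi u\Big|^2+\int_{\partial D}\frac{\partial_\nu u}u\,\phi^2.\tag{4.1}
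$$
If $a$ is even and closes up smoothly at $r=\pm r_*$, then
$$
\frac1{\lambda_1}\le\max\Big\{\frac{\max a^2}{n-1},\ \int_0^{r_*}a(r)^{n-1}\int_0^ra(s)^{1-n}\,ds\,dr\Big\}.\tag{4.2}
$$
This follows by separation of variables. The first term accounts for non-radial eigenfunctions. For a radial one, estimate $\phi(r)-\phi(0)$ by the Cauchy–Schwarz inequality.

**Example 4.1** (Theorem 1.3(1); compare with the surfaces in [Xu]). Let $\gamma=\frac n{n-1}$ and $0<T<\frac\pi2$. On $M_0=[-T,T]\times\mathbb S^{n-1}$ take
$$
a=\varepsilon f,\qquad f(r)=(\cos r)^{-\frac1{n-1}}.
$$
For $\varepsilon$ small we have $|a'|\le1$ and $a''>0$. Hence $\rho$ is the radial eigenvalue,
$$
\rho=\frac1{n-1}-\frac{\gamma}{\cos^2r}.
$$
The function $u=\cos r$ satisfies $\Delta u/u=-1/\cos^2r$. By (4.1),
$$
\int_{M_0}\big(\gamma|\nabla\phi|^2+\rho\phi^2\big)\ge\frac1{n-1}\int_{M_0}\phi^2-\gamma\tan T\int_{\partial M_0}\phi^2.\tag{4.3}
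$$

We absorb the boundary term by attaching two small caps. Fix a smooth concave function $\psi$ on $[0,s_0]$, equal to $1$ on $[0,1]$ and to $\sin(s_0-s)$ near $s_0$. The disc $D$ with metric $ds^2+\psi^2g_{\mathbb S^{n-1}}$ has $\rho\ge0$, and $\rho>0$ near its centre. By the Poincaré and trace inequalities, there is $c>0$ such that
$$
\int_D\big(\gamma|\nabla\phi|^2+\rho\phi^2\big)\ge c\int_D\phi^2+c\int_{\partial D}\phi^2,\qquad\forall\,\phi\in H^1(D).
$$
This inequality persists, with $c/2$ in place of $c$, under $C^2$-small changes of the metric.

Let $R=\varepsilon f(T)$, and let $\chi$ be a cut-off function equal to $1$ near $0$ and supported in $[0,1)$. Extend $a$ evenly by
$$
a(T+Rs)=R\Big[\psi(s)+\chi(s)\Big(\frac{f(T+Rs)}{f(T)}-1\Big)\Big],\qquad0\le s\le s_0.
$$
This defines a smooth metric on $\mathbb S^n$. After rescaling by $1/R$, each cap converges smoothly to $D$ as $\varepsilon\to0$. On each cap, therefore,
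$$
\int\big(\gamma|\nabla\phi|^2+\rho\phi^2\big)\ge\frac c{2R^2}\int\phi^2+\frac c{2R}\int_{\partial}\phi^2.
$$
Adding (4.3), we obtain $(\mathbf S_{\gamma,-1/(n-1)})$ when $\varepsilon$ is small enough in terms of $T$.

Put $L=\int_0^T\frac{dr}{\cos r}$, which tends to infinity as $T\to\frac\pi2$. The set $\{r>0\}$ shows that $\mathsf h\le1/L$. The test function $\sin r$, extended by constants over the caps, gives $\lambda_1\le1/(L-1)$ for $L>1$. The double integral in (4.2) is $\int_0^T\tan r\,dr+O(R)$. So $\lambda_1\ge1/(L+1)$ for small $\varepsilon$, and the claim follows.

This example bears on [CR, §2.3, arXiv version], where a Lichnerowicz estimate is stated for $\gamma=\frac n{n-1}$. That statement has to be read with $\rho-(n-1)$ replaced by $\min\{\rho-(n-1),0\}$, which is the lowest Ricci eigenvalue of the cone used in its proof.

**Example 4.2** (Theorem 1.3(2)). Let $n\ge3$ and $\gamma=\frac{n-1}{n-2}$. Take $a$ even, with $a=\sqrt{\varepsilon^2+r^2}$ for $|r|\le1$. Complete it to a metric on $\mathbb S^n$ which converges smoothly on $\{|r|\ge\frac12\}$ as $\varepsilon\to0$.

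On $\{|r|\le1\}$ the tangential eigenvalue is $(n-3)\varepsilon^2/a^4\ge0$, so $\mathrm{Ric}_-=(n-1)a''/a$. As in [BC, AX1], the function $u=a^{2-n}$ satisfies $\gamma\Delta u=-\mathrm{Ric}_-u$ there. By (4.1), $(\mathbf N_{\gamma,0})$ holds for functions supported in $\{|r|<1\}$.

Choose $\chi_1,\chi_2$ with $\chi_1^2+\chi_2^2=1$, supported in $\{|r|<1\}$ and $\{|r|>\frac12\}$ respectively. We have
$$
\sum_i|\nabla(\chi_i\phi)|^2=|\nabla\phi|^2+\phi^2\sum_i|\nabla\chi_i|^2,
$$
and the curvature is uniformly bounded on $\{|r|\ge\frac12\}$. So $(\mathbf N_{\gamma,K})$ holds with $K$ independent of $\varepsilon$. On the other hand $\mathsf h\le C\varepsilon^{n-1}$, while (4.2) gives $\lambda_1\ge c\,\varepsilon^{n-2}$. This proves Theorem 1.3.

Since (1.3) was deduced from (1.5) alone, the two ranges are optimal for Theorem 1.4 as well.

**Example 4.3** (Volume growth is not enough). Let $n\ge3$. Take a smooth function $\sigma\ge0$ which vanishes on $(-\infty,0]$ and satisfies $|\sigma'|\le\varepsilon$. Define a complete metric on $\mathbb R^n$ by
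$$
a(0)=0,\qquad a'=e^{-\sigma(\log a)}.
$$
Then $a'\le1$ and $|a''|\le\varepsilon a'^2/a$, so $\mathrm{Ric}_-\le(n-1)\varepsilon(a'/a)^2$. With $\alpha=\frac{n-2}2$, the function $u=a^{-\alpha}$ satisfies
$$
-\frac{\Delta u}u\ge\alpha(\alpha-\varepsilon)\Big(\frac{a'}a\Big)^2
$$
away from the origin, which has zero capacity. By (4.1), $(\mathbf N_{\gamma,0})$ holds with $\gamma=O(\varepsilon)$.

Now let $\sigma$ take the values $0,1,0,2,0,3,\dots$ on successive intervals whose lengths grow fast enough. Towards the end of an interval on which $\sigma=k$, the centred balls have asymptotically the volume ratio and the isoperimetric ratio of the cone of slope $e^{-k}$. Hence $\limsup_{r\to\infty}r^{-n}|B_r|=\omega_n$, but $\mathcal I=0$.

## 5. The isoperimetric constant for small $\gamma$

We prove the last assertion of Theorem 1.1. Consider any sequence of $n$-manifolds with $\mathcal S>0$ satisfying $(\mathbf N_{\gamma,0})$, where $0<\gamma\to0$. We must show that $\limsup\mathcal S/\mathcal I\le1$.

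We omit the index of the sequence, and write $o(1)$ for quantities tending to zero along it. In this section $C$ depends only on $n$. By (1.1), $\mathcal I>0$. With $\kappa=\omega_n\mathcal I^n$ we have
$$
P(E)\ge n\kappa^{\frac1n}|E|^{\frac{n-1}n},\qquad\|\phi\|_{2^*}\le C\kappa^{-\frac1n}\|\nabla\phi\|.\tag{5.1}
$$

As in [CMT, IRV], we deform the metric conformally. The conformal factor need not be close to $1$ on $M$. We use Lemma 2.1 and Theorem 1.4 to make it close to $1$ on average on an almost optimal set and on its boundary.

**Step 1: the conformal factor.** Choose a compact smooth domain $E$ which is optimal in (5.1) up to a factor $1+\gamma$. After rescaling,
$$
|E|=\kappa,\qquad P(E)\le(1+\gamma)n\kappa.
$$
Let $F\subset E$ be given by Lemma 2.1 with $\Lambda=2n$. Since $P(F)\ge n|F|$ by (5.1), inequality (2.3) gives $|E\setminus F|\le\gamma\kappa$.

Fix a bounded open set $U\supset E$ with smooth boundary and $|U|\le2\kappa$. Fix also $k\in C_c^\infty(U)$ with $1_E\le k\le1$. By (5.1), there is a smooth $W\ge\mathrm{Ric}_-$ such that $\int W\phi^2\le2\gamma\|\nabla\phi\|^2$ for all $\phi\in C_c^\infty(M)$: it suffices that $\|W-\mathrm{Ric}_-\|_{n/2}$ be small.

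Put $\beta=4\gamma$, and let $\dot H^1$ be the completion of $C_c^\infty(M)$ for the norm $\|\nabla\phi\|$. The Lax–Milgram theorem gives $u\in\dot H^1$ with
$$
-\Delta u=\beta^{-1}Wu+k.
$$
Testing with $u_-$ shows that $u\ge0$, so $u$ is smooth and positive. Testing with $u$ gives $\|\nabla u\|^2\le2\int ku$. By (5.1) and Hölder's inequality,
$$
\|\nabla u\|^2+\int_Uu^2\le C\kappa.\tag{5.2}
$$

Define
$$
\tilde g=u^{2\beta}g,\qquad d\tilde m=u^{2\beta}\,d\mathrm{vol}.
$$
The perimeter in this weighted manifold is $\tilde P(\Omega)=\int u^\beta\,d\mu_\Omega$. By (2.4) and (5.2), $\int u\,d\mu_F\le C\kappa$. Since $u^\alpha\le1+\alpha u$ for $0<\alpha\le1$, we get
$$
\tilde P(F)\le(1+o(1))\,n\kappa,\qquad\tilde m(\Omega)\le|\Omega|+C\gamma\kappa\quad\text{for }\Omega\subset U.\tag{5.3}
$$

For a lower bound on $u$, note that $-\Delta(tR_t1_E)\le1_E\le-\Delta u$. Testing with $(tR_t1_E-u)_+\in\dot H^1$ gives $u\ge tR_t1_E$. Take $t=\gamma^2$. By (1.5), $R_t1_E\ge\frac12$ on $E$ outside a set of volume at most $C\gamma\kappa$. As $(\gamma^2/2)^{2\beta}\to1$, it follows that
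$$
\tilde m(F)\ge(1-o(1))\,\kappa.\tag{5.4}
$$

**Step 2: curvature and completeness.** The function $\varphi=\beta\log u$ satisfies $-\Delta\varphi\ge W+\beta^{-1}|\nabla\varphi|^2$. Define $N>n$ by
$$
n-2+\frac{(n-2)^2}{N-n}=\frac1{2\beta},
$$
so that $N=n+o(1)$. By the conformal change formula (see [IRV, §3]), the $N$-dimensional Bakry–Émery tensor of $(M,\tilde g,\tilde m)$ is
$$
\widetilde{\mathrm{Ric}}_N=\mathrm{Ric}-(\Delta\varphi)g-\frac1{2\beta}\,d\varphi\otimes d\varphi\ \ge\ \frac1{2\beta}\,d\varphi\otimes d\varphi.\tag{5.5}
$$

We claim that $\tilde g$ is complete when $\gamma$ is small; compare [CMR]. Otherwise there is a unit speed minimizing $\tilde g$-geodesic $c:[0,L)\to M$, with $L<\infty$, which leaves every compact set. Along $c$, the weighted Laplacian $\ell$ of the distance from $c(0)$ satisfies
$$
\ell'+\frac{\ell^2}{N-1}\le-\widetilde{\mathrm{Ric}}_N(c',c').
$$
Multiply by $\psi^2$, with $\psi$ compactly supported in $(0,L)$, and integrate by parts. By (5.5),
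$$
\int\big((\varphi\circ c)'\big)^2\psi^2\le2\beta(N-1)\int\psi'^2.
$$
Let $I_i=[L-2^{-i}L,\,L-2^{-i-1}L]$, $i\ge1$. Choose $\psi=1$ on $I_i$, decreasing linearly to zero over a length $|I_i|/2$ on each side. Then the oscillation of $\varphi\circ c$ on $I_i$ is at most $\sqrt{8\beta(N-1)}\le\frac12$. Since $e^{1/2}<2$, the $g$-length $\int_0^Le^{-\varphi\circ c}$ is finite. This contradicts the completeness of $g$.

**Step 3: a set of controlled mean curvature.** We use a $\mu$-bubble in the sense of Gromov [Gr]. By (5.3) and (5.4), we can choose $\eta\to0$ so slowly that $\gamma=o(\eta^2)$ and
$$
\tilde P(F)-\Gamma(\tilde m(F))\le-\frac\eta2\,n\kappa,\qquad\text{where}\quad\Gamma(s)=(1+\eta)\,n\kappa^{\frac1n}s^{\frac{n-1}n}.
$$
Let $\chi\ge0$ be smooth on $\overline U$, zero on $E$, and equal to a large constant $\chi_0$ on a collar of $\partial U$. Let $\Omega$ minimize
$$
\tilde P(\Omega)-\Gamma(\tilde m(\Omega))+\int_\Omega\chi\,d\tilde m
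$$
among the subsets of $U$. Comparison with $F$ gives
$$
\tilde P(\Omega)\le\Gamma(\tilde m(\Omega)),\qquad\tilde m(\Omega)\ge(\eta/4)^2\kappa.\tag{5.6}
$$
By (5.3) and $\gamma=o(\eta^2)$, it follows that $|\Omega|\ge(1-o(1))\,\tilde m(\Omega)$.

If $\chi_0$ is large, then $\Omega$ stays away from $\partial U$. To see this, remove from $\Omega$ its part in a thin tubular neighbourhood of $\partial U$, and call $\xi$ the $\tilde m$-measure of that part. By the divergence theorem for the unit normal field of the parallel hypersurfaces, $\tilde P$ increases by at most $H_0\xi$, where $H_0$ bounds their weighted mean curvature. The term $-\Gamma$ increases by at most $\xi\,\Gamma(\tilde m(\Omega))/\tilde m(\Omega)$, and by (5.6) this ratio is bounded independently of $\chi_0$. The last term decreases by $\chi_0\xi$. Hence $\xi=0$ for large $\chi_0$.

So $\Omega$ is an almost minimizer of the perimeter, and the standard regularity theory applies, [Ma, Mo]. We may take $\Omega$ open, with smooth boundary outside a closed set of dimension at most $n-8$. A point of $\partial\Omega$ which is nearest to some exterior point is regular, because its tangent cones lie in a half-space. At regular points the weighted mean curvature is $\Gamma'(\tilde m(\Omega))-\chi$.

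Rescale $g$ once more, keeping $u$ fixed, so that $\tilde m(\Omega)=\kappa$. Then
$$
|\Omega|\ge(1-o(1))\kappa,\qquad\tilde P(\Omega)\le(1+\eta)n\kappa,\qquad\tilde H\le H:=(1+\eta)(n-1),
$$
where $\tilde H$ denotes the weighted mean curvature of $\partial\Omega$.

**Step 4: a test function.** Let $r$ be the $\tilde g$-distance from $\Omega$, and let $\Omega_s=\{r<s\}$. These sets are bounded, by Step 2. The weighted Heintze–Karcher inequality [Ba, Mi] applies, because $\widetilde{\mathrm{Ric}}_N\ge0$ and all nearest points are regular with $\tilde H\le H$. It gives, for almost every $s>0$,
$$
\tilde P(\Omega_s)\le\tilde P(\Omega)\Big(1+\frac{Hs}{N-1}\Big)^{N-1}\le(1+o(1))\,n\kappa\,(1+s)^{n-1}.\tag{5.7}
$$
Here and below, $o(1)$ is uniform for $s$ in bounded intervals.

Put $V(s)=|\Omega_s|$. Since $|\nabla r|_g=u^\beta$ almost everywhere outside $\overline\Omega$, the coarea formula gives $V'(s)=\int u^{-\beta}\,d\mu_{\Omega_s}$. By the Cauchy–Schwarz inequality and (5.1),
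$$
V'(s)\,\tilde P(\Omega_s)\ge P(\Omega_s)^2\ge n^2\kappa^{\frac2n}V(s)^{\frac{2(n-1)}n}.
$$
Writing $V=\kappa Y^n$ and using (5.7), we obtain
$$
Y^{1-n}Y'\ge(1-o(1))(1+s)^{1-n},\qquad Y(0)\ge1-o(1).
$$
Integration gives $Y(s)^{2-n}\le(1+s)^{2-n}+o(1)$. That is,
$$
V(s)\ge(1-o(1))\,\kappa\,(1+s)^n.\tag{5.8}
$$

Now fix a smooth non-increasing function $\Phi\not\equiv0$ on $[0,\infty)$, with compact support and constant on $[0,1]$. Regard it also as a radial function on $\mathbb R^n$. Set $\phi=\Phi(1+r)$, and recall that $\kappa/\omega_n=\mathcal I^n$. By (5.7),
$$
\int_M|\nabla\phi|^2\,d\mathrm{vol}=\int_0^\infty\Phi'(1+s)^2\,\tilde P(\Omega_s)\,ds\le(1+o(1))\,\mathcal I^n\int_{\mathbb R^n}|\nabla\Phi|^2.
$$
By (5.8),
$$
\int_M\phi^{2^*}d\mathrm{vol}=-\int_0^\infty\big(\Phi^{2^*}\big)'(1+s)\,V(s)\,ds\ge(1-o(1))\,\mathcal I^n\int_{\mathbb R^n}\Phi^{2^*}.
$$
Since $\frac12-\frac1{2^*}=\frac1n$, these two estimates give
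$$
\limsup\frac{\mathcal S}{\mathcal I}\le\frac{\|\nabla\Phi\|_{L^2(\mathbb R^n)}}{S_n\|\Phi\|_{L^{2^*}(\mathbb R^n)}}.
$$
By symmetrization, density and dilation invariance, the infimum of the right-hand side over all admissible $\Phi$ is $1$. This completes the proof of Theorem 1.1. ∎

## References

[AX1] G. Antonelli, K. Xu, *New spectral Bishop–Gromov and Bonnet–Myers theorems and applications to isoperimetry*, arXiv:2405.08918.

[AX2] G. Antonelli, K. Xu, *Connected sum of manifolds with spectral Ricci non-negativity*, preprint, 2025.

[Ba] V. Bayle, *Propriétés de concavité du profil isopérimétrique et applications*, thesis, Grenoble, 2003.

[BC] V. Bour, G. Carron, *A sphere theorem for three dimensional manifolds with integral pinched curvature*, Comm. Anal. Geom. 25 (2017).

[BK] Z. Balogh, A. Kristály, *Sharp isoperimetric and Sobolev inequalities in spaces with nonnegative Ricci curvature*, Math. Ann. 385 (2023).

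[Br] S. Brendle, *Sobolev inequalities in manifolds with nonnegative curvature*, Comm. Pure Appl. Math. 76 (2023).

[Bu] P. Buser, *A note on the isoperimetric constant*, Ann. Sci. École Norm. Sup. 15 (1982).

[Ca1] G. Carron, *Inégalités isopérimétriques de Faber–Krahn et conséquences*, Sémin. Congr. 1, Soc. Math. France, 1996.

[Ca2] G. Carron, *Geometric inequalities for manifolds with Ricci curvature in the Kato class*, Ann. Inst. Fourier 69 (2019).

[Ca3] G. Carron, *Open 3-manifolds with non negative Ricci curvature in a spectral or integral sense*, arXiv:2603.01887.

[CE] T. Chan, S. Esedoğlu, *Aspects of total variation regularized $L^1$ function approximation*, SIAM J. Appl. Math. 65 (2005).

[CL] T. Coulhon, M. Ledoux, *Isopérimétrie, décroissance du noyau de la chaleur et transformations de Riesz: un contre-exemple*, Ark. Mat. 32 (1994).

[CMR] G. Catino, P. Mastrolia, A. Roncoroni, *Two rigidity results for stable minimal hypersurfaces*, Geom. Funct. Anal. 34 (2024).

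[CMT] G. Carron, I. Mondello, D. Tewodrose, *Kato meets Bakry–Émery*, arXiv:2305.07428.

[CR] G. Carron, C. Rose, *Geometric and spectral estimates based on spectral Ricci curvature assumptions*, J. Reine Angew. Math. 772 (2021); arXiv:1808.06965.

[CS] T. Coulhon, L. Saloff-Coste, *Isopérimétrie pour les groupes et les variétés*, Rev. Mat. Iberoamericana 9 (1993).

[GP] B. Güneysu, S. Pigola, *The Calderón–Zygmund inequality and Sobolev spaces on noncompact Riemannian manifolds*, Adv. Math. 281 (2015).

[Gr] M. Gromov, *Four lectures on scalar curvature*, arXiv:1908.10612.

[He] E. Hebey, *Nonlinear analysis on manifolds: Sobolev spaces and inequalities*, Courant Lecture Notes 5, 1999.

[IRV] D. Impera, M. Rimoldi, G. Veronelli, *Asymptotically non-negative Ricci curvature, elliptic Kato constant and isoperimetric inequalities*, arXiv preprint, 2024.

[Le] M. Ledoux, *A simple analytic proof of an inequality by P. Buser*, Proc. Amer. Math. Soc. 121 (1994).

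[Ma] F. Maggi, *Sets of finite perimeter and geometric variational problems*, Cambridge University Press, 2012.

[Mi] E. Milman, *Sharp isoperimetric inequalities and model spaces for the curvature-dimension-diameter condition*, J. Eur. Math. Soc. 17 (2015).

[Mo] F. Morgan, *Regularity of isoperimetric hypersurfaces in Riemannian manifolds*, Trans. Amer. Math. Soc. 355 (2003).

[MZ] N. Meyers, W. Ziemer, *Integral inequalities of Poincaré and Wirtinger type for BV functions*, Amer. J. Math. 99 (1977).

[SV] P. Stollmann, J. Voigt, *Perturbation of Dirichlet forms by measures*, Potential Anal. 5 (1996).

[Va] N. Varopoulos, *Small time Gaussian estimates of heat diffusion kernels. I*, Bull. Sci. Math. 113 (1989).

[Xu] K. Xu, *On closed surfaces with nonnegative curvature in the spectral sense*, arXiv:2211.11715.
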